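# A SHORT PROOF OF ECOLOGICAL EQUILIBRIUM FOR RESTRAINED BRANCHING RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Bertacchi, Posta and Zucca proved that a branching random walk whose birth rate is large at empty sites and small at crowded ones has a nontrivial invariant measure. We give a short, self-contained proof under the same hypotheses. The equilibrium is an increasing pathwise limit, and one first-moment inequality shows that it is finite.

**1. Introduction.** The two classical models of a spatial population treat crowding in opposite ways. The branching random walk ignores it, and its density explodes when the birth rate is large. The contact process (CP) has an equilibrium for large birth rates, but only admits one individual per site. Models with local regulation aim at an equilibrium without such a cap; see, for instance, [1, 4, 6].

One such model is the *restrained branching random walk* (RBRW) of Bertacchi, Posta and Zucca [2]. It lives on an infinite connected graph $X$ of bounded degree, equipped with a nearest neighbor transition matrix $P=(p(x,y))$. Let $\eta(x)$ be the number of individuals at $x$. Each of them dies at rate 1 and places a child at $y$ at rate $p(x,y)c(\eta(y))$, where $c:\mathbb N\to[0,+\infty)$ is nonincreasing. Put $c(+\infty):=\lim_k c(k)$ and
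$$\theta:=\lim_{n\to\infty}\Big(\sup_y\sum_x p^{(n)}(x,y)\Big)^{1/n}.$$
Let $\lambda_{\rm CP}$ be the critical parameter of the CP associated with $P$. This parameter and the state space $\Omega$ are defined in Section 2. The main result of [2] is the following (see Theorem 4.1 for a quantitative version).

THEOREM 1.1 ([2], Theorems 1.2 and 4.3). *If $c(0)>\lambda_{\rm CP}$ and $c(+\infty)<1/\theta$, then the RBRW has an invariant probability measure on $\Omega$ different from the point mass at the empty configuration.*

The proof in [2], the only one we know of, builds the semigroup by finite volume approximation and takes invariant measures of processes with at most $n$ individuals per site. It shows that these are tight, and then passes to the limit in the generator equation. Since the generator is unbounded, the last step needs uniform second moments, which come from infinite systems of differential equations.

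We run the RBRW from time $s$, starting from the *stationary CP* driven by the same Poisson clocks. The state at time 0 increases as $s\to-\infty$. Its limit is nontrivial because it lies above the CP, and it is stationary because the dynamics commutes with increasing limits. The only thing left to prove is that it is finite, which follows from the drift inequality (4.2). No truncated processes, tightness, second moments or generator criterion for invariance are needed. We also construct the process, so no result of [2] is used.

The ingredients have well-known sources. The graphical construction is due to Harris [5]; see [7] for a recent account in terms of monotone flows. Increasing limits from the remote past go back to Loynes [10] and are a pathwise relative of the usual argument for attractive systems ([8], Theorem III.2.3). Increasing approximation of systems with unbounded occupation numbers is used in [1]. The weighted state space and the Lipschitz estimate follow Liggett and Spitzer [9], as in [2]. The comparison with the CP and the idea of disregarding the first $k$ individuals at each site (the "immortal particles") are from [2]. We turn the latter into a Foster–Lyapunov inequality; see [11] for the general method and [3] for lattice birth-and-death processes. What we add is the combination: an approximation which is already monotone for the true dynamics, and therefore only requires a time-averaged first-moment bound.

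Section 2 fixes the notation, Section 3 constructs the process and Section 4 proves the theorem. Section 5 contains some remarks and an example.

## 2. Preliminaries.

2.1. *Graph and configurations.* Let $D$ be the maximal degree of $X$, and let $P$ be stochastic with $p(x,y)>0$ exactly when $x\sim y$. Write $|x|$ for the distance from a fixed vertex, take $M>(D-1)^2$ and set $\alpha(x):=M^{-|x|}$. Then
$$\sum_x\alpha(x)<+\infty,\qquad \sum_y p(x,y)\alpha(y)\le M\alpha(x).\tag{2.1}$$
Let $\|\eta\|:=\sum_x\alpha(x)|\eta(x)|$ and $\Omega:=\{\eta\in\mathbb N^X:\|\eta\|<+\infty\}$. The Borel $\sigma$-algebra of $\Omega$ is the product one, and $\mathrm{Lip}(\Omega)$ denotes the Lipschitz functions on $\Omega$.

The *finite* configurations, those with $\#\eta:=\sum_x\eta(x)<+\infty$, form a countable dense subset $\Omega_0$. We also use $\overline\Omega:=(\mathbb N\cup\{+\infty\})^X$. Configurations are ordered coordinatewise and measures stochastically. The constant configurations are $\mathbf 0$ and $\mathbf 1$, and $\delta_x$ is a single individual at $x$.

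2.2. *Finite populations.* From now on $\lambda:=c(0)>0$. On $\Omega_0$ the RBRW is the Markov chain $\{\eta_t\}_{t\ge0}$ with generator
$$(\mathcal Lf)(\eta)=\sum_{x:\,\eta(x)>0}\eta(x)\Big[f(\eta-\delta_x)-f(\eta)+\sum_y p(x,y)c(\eta(y))\big(f(\eta+\delta_y)-f(\eta)\big)\Big].$$
The total birth rate is at most $\lambda\,\#\eta$, so $\#\eta_t$ is dominated by a Yule process, which has finite mean. Hence the chain does not explode, and Dynkin's formula
$$\mathbb E^\eta[f(\eta_t)]=f(\eta)+\int_0^t\mathbb E^\eta[(\mathcal Lf)(\eta_s)]\,ds\tag{2.2}$$
holds whenever $\sup_{\eta,x}|f(\eta+\delta_x)-f(\eta)|<+\infty$.

2.3. *The contact process.* In the CP with parameter $\lambda$, an occupied site $x$ becomes empty at rate 1 and occupies $y$ at rate $\lambda p(x,y)$. Started from $\mathbf 1$, its law decreases to the upper invariant measure $\nu_\lambda$, which is nondecreasing in $\lambda$ (see [8], Chapters III and VI). We put $\lambda_{\rm CP}:=\inf\{\lambda:\nu_\lambda\ne\delta_{\mathbf 0}\}$. This is the sense in which $\lambda_{\rm CP}$ enters the proof in [2]; see also Remark 5.1.

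**3. Construction of the process.** We realize the RBRW through random maps, defined for all initial times and states at once.

PROPOSITION 3.1. *There are random nondecreasing maps $\Phi_{s,t}:\overline\Omega\to\overline\Omega$, $s\le t$, such that $\Phi_{s,t}$ depends only on the points with times in $(s,t]$ of a time-homogeneous Poisson process, and:*

(i) *for finite $\eta$, $\{\Phi_{0,t}\eta\}_{t\ge0}$ is the chain generated by $\mathcal L$;*

(ii) *$\eta_n\uparrow\eta$ implies $\Phi_{s,t}\eta_n\uparrow\Phi_{s,t}\eta$;*

(iii) *$\Phi_{s,t}\Phi_{r,s}=\Phi_{r,t}$ for $r\le s\le t$;*

(iv) *for $\eta,\eta'\in\Omega$, $\Phi_{0,t}\eta\in\Omega$ a.s. and $\mathbb E\|\Phi_{0,t}\eta-\Phi_{0,t}\eta'\|\le e^{\lambda Mt}\|\eta-\eta'\|$.*

It follows that
$$(S_tf)(\eta):=\mathbb E[f(\Phi_{0,t}\eta)]$$
is a semigroup on $\mathrm{Lip}(\Omega)$ which agrees on $\Omega_0$ with that of the chain. Since $\Omega_0$ is dense, there is only one such semigroup. It is therefore the semigroup by which the RBRW is defined in [2], Proposition 3.1.

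3.1. *Poisson marks.* For each $x\in X$, each *level* $i\ge1$ and each $y\sim x$, take the following independent Poisson processes of marks, with time running over $\mathbb R$.

- *Death marks* $(x,i)$ arrive at rate 1. Such a mark sends $\eta$ to $\eta-\delta_x$ if $\eta(x)\ge i$.
- *Birth marks* $(x,i,y,u)$, with $u\in(0,\lambda]$, arrive with intensity $p(x,y)\,du\,dt$. Such a mark sends $\eta$ to $\eta+\delta_y$ if $\eta(x)\ge i$ and $u\le c(\eta(y))$.

If its condition fails, a mark does nothing.

Every mark preserves the order. Indeed, let $\eta\le\eta'$, and let $z$ be the site which the mark may change. If $\eta(z)<\eta'(z)$, the order is preserved because both values move by at most one, and not in opposite directions. If $\eta(z)=\eta'(z)$, a death occurs in both configurations or in neither, and a birth in $\eta$ implies a birth in $\eta'$.

3.2. *The flow.* For finite $\sigma$, define $\Phi_{s,t}\sigma$ by applying to $\sigma$, in chronological order, the marks with times in $(s,t]$. In state $\eta$ only marks with $i\le\eta(x)$ matter, and they arrive at the finite rate $(1+\lambda)\#\eta$. The resulting jump rates are those of $\mathcal L$.

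By nonexplosion, $\Phi_{s,t}\sigma$ is a.s. well defined for all finite $\sigma$, all rational $s$ and all $t\ge s$. The same then holds for all real $s$, since no mark that matters for $\sigma$ falls in $(s,s']$ when the rational $s'>s$ is close enough to $s$. These maps are nondecreasing on $\Omega_0$, so we may extend them by
$$\Phi_{s,t}\eta:=\sup\{\Phi_{s,t}\sigma:\sigma\in\Omega_0,\ \sigma\le\eta\},\qquad\eta\in\overline\Omega.\tag{3.1}$$
The supremum is countable, so the extension is jointly measurable in $\eta$ and the marks.

PROOF OF PROPOSITION 3.1. Monotonicity and (i) hold by construction. If $\eta_n\uparrow\eta$, every finite $\sigma\le\eta$ lies below some $\eta_n$, so (3.1) gives (ii). Property (iii) is clear on $\Omega_0$ and extends to $\overline\Omega$ by (ii).

For (iv), let $N(\eta):=\|\eta\|$ and first take finite $\eta\le\eta'$. Since $c(\eta'(y))\le c(\eta(y))\le\lambda$, (2.1) gives
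$$(\mathcal LN)(\eta')-(\mathcal LN)(\eta)\le\lambda\sum_{x,y}(\eta'(x)-\eta(x))p(x,y)\alpha(y)\le\lambda M\big(N(\eta')-N(\eta)\big).$$
The flow keeps the pair ordered, so (2.2) and Gronwall's lemma yield the inequality in (iv). For any two finite configurations, apply this to $\eta\wedge\eta'$ and $\eta\vee\eta'$, which are at distance $\|\eta-\eta'\|$.

For $\eta,\eta'\in\Omega$, restrict both to increasing balls and use (ii) and Fatou's lemma. Do this first with $\eta'=\mathbf 0$, to see that $\Phi_{0,t}\eta\in\Omega$ a.s., and then in general. □

**4. The invariant measure.** Theorem 1.1 is contained in the following statement.

THEOREM 4.1. *Assume $c(+\infty)<1/\theta$, and fix $k\ge1$ such that $a:=c(k)<1/\theta$. There is a probability measure $\mu$ on $\Omega$ such that $\mu[S_tf]=\mu[f]$ for all $t\ge0$ and $f\in\mathrm{Lip}(\Omega)$, $\nu_\lambda\le\mu$, and*
$$\mu[\eta(y)]\le K_y:=k\sum_{n\ge0}a^n\sum_xp^{(n)}(x,y),\qquad y\in X.\tag{4.1}$$
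*In particular, $\mu\ne\delta_{\mathbf 0}$ if $c(0)>\lambda_{\rm CP}$.*

Since $a\theta<1$, the root test gives $\sup_yK_y<+\infty$. We need one lemma for the lower bound and one for the upper bound.

The marks of level 1 form Harris' graphical representation of the CP: death marks at rate 1 at each site, and arrows from $x$ to $y$ at rate $\lambda p(x,y)$, given by the birth marks $(x,1,y,u)$. A *path* is a right-continuous $X$-valued function of time, with finitely many jumps in bounded intervals, which jumps only along arrows and meets no death mark of level 1. Put $\xi_t(y):=1$ if some path on $(-\infty,t]$ ends at $y$, and $\xi_t(y):=0$ otherwise.

LEMMA 4.2. *The law of $\xi_0$ is $\nu_\lambda$, and $\xi_t\le\Phi_{s,t}\xi_s$ for all $s\le t$.*

PROOF. The CP started from $\mathbf 1$ at time $-n$ occupies $y$ at time 0 exactly when some path on $[-n,0]$ ends at $y$. The expected number of such paths is at most $e^{\lambda Dn}$, so there are a.s. finitely many. By König's lemma, they exist for every $n$ if and only if $\xi_0(y)=1$. This proves the first claim.

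For the second, let $\gamma$ be a path on $(-\infty,t]$ ending at $y$. Then $\delta_{\gamma(s)}\le\xi_s$. Start the RBRW from $\delta_{\gamma(s)}$ at time $s$. Only a death mark of level 1 can empty a site. An arrow from an occupied site always leaves its target occupied, because $u\le c(0)$. Hence $\gamma(r)$ is occupied at each time $r\in[s,t]$, and $(\Phi_{s,t}\xi_s)(y)\ge1$. □

LEMMA 4.3. *For all $y\in X$ and $t>0$, $\displaystyle\int_0^t\mathbb E[(\Phi_{0,s}\mathbf 1)(y)]\,ds\le K_y\,t$.*

PROOF. Let
$$w(x):=\sum_{n\ge0}a^np^{(n)}(x,y),\qquad V(\eta):=\sum_xw(x)(\eta(x)-k)^+.$$
Then $aPw=w-\delta_y$ and $k\sum_xw(x)=K_y$. In particular $w$ is bounded, so (2.2) applies to $V$.

Deaths at $x$ lower $V$ by $w(x)$ at rate $\eta(x)\mathbb 1_{\{\eta(x)>k\}}\ge(\eta(x)-k)^+$. A birth at $z$ changes $V$ only if $\eta(z)\ge k$. In that case it adds $w(z)$, and $c(\eta(z))\le a$. Therefore, for finite $\eta$,
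$$\begin{aligned}(\mathcal LV)(\eta)&\le-\sum_xw(x)(\eta(x)-k)^++a\sum_x\eta(x)(Pw)(x)\\&=\sum_xw(x)(\eta(x)\wedge k)-\eta(y)\ \le\ K_y-\eta(y).\end{aligned}\tag{4.2}$$
If moreover $\eta\le\mathbf 1$, then $V(\eta)=0$, and (2.2) gives
$$0\le\mathbb E[V(\Phi_{0,t}\eta)]\le K_y\,t-\int_0^t\mathbb E[(\Phi_{0,s}\eta)(y)]\,ds.$$
Let $\eta\uparrow\mathbf 1$ and use Proposition 3.1(ii) and monotone convergence. □

PROOF OF THEOREM 4.1. For $r\le s\le t$, Proposition 3.1(iii) and Lemma 4.2 give
$$\Phi_{r,t}\xi_r=\Phi_{s,t}(\Phi_{r,s}\xi_r)\ge\Phi_{s,t}\xi_s\ge\xi_t.$$
Hence the increasing limit
$$\zeta_t:=\lim_{s\to-\infty}\Phi_{s,t}\xi_s$$
exists in $\overline\Omega$, and $\zeta_t\ge\xi_t$. The marks are invariant in law under time shifts, so the law $\mu$ of $\zeta_t$ does not depend on $t$. By Lemma 4.2, $\mu\ge\nu_\lambda$.

The function $g(s):=\mathbb E[(\Phi_{-s,0}\xi_{-s})(y)]$ increases to $\mathbb E[\zeta_0(y)]$, hence its Cesàro averages have the same limit. Since $\xi_{-s}\le\mathbf 1$, we have $g(s)\le\mathbb E[(\Phi_{0,s}\mathbf 1)(y)]$, and Lemma 4.3 gives (4.1). Thus $\mu[\|\eta\|]\le\sum_y\alpha(y)K_y<+\infty$. So $\mu$ is carried by $\Omega$ and integrates every Lipschitz function.

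Finally, for $t\ge0$, Proposition 3.1(ii) and (iii) give
$$\Phi_{0,t}\zeta_0=\lim_{n\to\infty}\Phi_{0,t}\Phi_{-n,0}\xi_{-n}=\lim_{n\to\infty}\Phi_{-n,t}\xi_{-n}=\zeta_t.$$
Since $\zeta_0$ depends only on the marks up to time 0, it is independent of $\Phi_{0,t}$. Therefore $\mu[S_tf]=\mathbb E[f(\zeta_t)]=\mu[f]$. □

**5. Final remarks and examples.**

REMARK 5.1. Nothing is lost by our definition of $\lambda_{\rm CP}$. For $c=\lambda\mathbb 1_{\{0\}}$ we have $c(+\infty)=0$, and there are no births at occupied sites. Every invariant measure is then carried by $\{0,1\}^X$, where the process is the CP, so the conclusion of Theorem 1.1 says exactly that $\nu_\lambda\ne\delta_{\mathbf 0}$. Hence any notion of critical parameter for which that theorem holds is at least as large as ours. For symmetric $P$, self-duality shows that ours is the threshold for global survival from one site.

REMARK 5.2. The construction involves no choices, so $\mu$ is preserved by every automorphism of $X$ which preserves $P$. Also, $\mu$ is the increasing limit of the laws $\nu_\lambda S_t$, so it is the smallest invariant measure above $\nu_\lambda$. It thus lies below the measure constructed in [2]. We do not claim that the two coincide.

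REMARK 5.3. The parameter $\theta$ served only to bound $K_y$. Let
$$\theta_*:=\limsup_{n\to\infty}\Big(\sum_xp^{(n)}(x,y)\Big)^{1/n}\le\theta.$$
This quantity does not depend on $y$ and is singled out in Section 5 of [2]. If $a=c(k)<1/\theta_*$, every $K_y$ is finite. The same proof then gives a probability measure $\mu\ge\nu_\lambda$ on $\mathbb N^X$ which satisfies (4.1) and is invariant for the flow (3.1). It is carried by $\Omega$ whenever $\sum_y\alpha(y)K_y<+\infty$.

EXAMPLE 5.4. For the simple random walk on $\mathbb Z^d$ or on a homogeneous tree, the columns of $P$ sum to 1, so $\theta=1$. If $c(0)>\lambda_{\rm CP}$ and $c(+\infty)<1$, we obtain a translation invariant equilibrium with
$$0<\mu[\eta(y)]\le\min_{k\ge1:\ c(k)<1}\frac{k}{1-c(k)}.$$
The positive part in the definition of $V$ is needed even here. The existence criterion of [3] asks for $\mathcal LW\le c_1-c_2W$ with $c_1,c_2>0$ and $W(\eta)=\sum_xv(x)\eta(x)$, where $v$ is positive and summable. Testing this on $n\delta_x$ and letting $n\to\infty$ gives $\lambda Pv\le(1-c_2)v$. Summing over $x$ then forces $\lambda<1$, a range in which the population dies out.

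## REFERENCES

[1] Athreya, S. R. and Swart, J. M. (2005). Branching-coalescing particle systems. *Probab. Theory Related Fields* **131** 376–414.

[2] Bertacchi, D., Posta, G. and Zucca, F. (2007). Ecological equilibrium for restrained branching random walks. *Ann. Appl. Probab.* **17** 1117–1137.

[3] Bezborodov, V., Kondratiev, Yu. and Kutoviy, O. (2015). Lattice birth-and-death processes. arXiv:1506.04309.

[4] Birkner, M. and Depperschmidt, A. (2007). Survival and complete convergence for a spatial branching system with local regulation. *Ann. Appl. Probab.* **17** 1777–1807.

[5] Harris, T. E. (1978). Additive set-valued Markov processes and graphical methods. *Ann. Probab.* **6** 355–378.

[6] Hutzenthaler, M. and Wakolbinger, A. (2007). Ergodic behavior of locally regulated branching populations. *Ann. Appl. Probab.* **17** 474–501.

[7] Latz, J. N. and Swart, J. M. (2023). Monotone duality of interacting particle systems. arXiv:2312.00595.

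[8] Liggett, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

[9] Liggett, T. M. and Spitzer, F. (1981). Ergodic theorems for coupled random walks and other systems with locally interacting components. *Z. Wahrsch. Verw. Gebiete* **56** 443–468.

[10] Loynes, R. M. (1962). The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* **58** 497–520.

[11] Meyn, S. P. and Tweedie, R. L. (1993). Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes. *Adv. in Appl. Probab.* **25** 518–548.
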